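\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pt}{\partial}

\begin{document}
\title[Lin-Ni's conjecture in dimensions four and six]{A short proof that Lin-Ni's conjecture fails in dimensions four and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei, Xu and Yang disproved Lin-Ni's conjecture in every smooth bounded domain of dimension four or six by constructing solutions with an interior bubble. We give a short proof of their theorem. It uses the uncorrected bubble, the unweighted supremum norm and, in both dimensions, a maximization. It also locates the bubble and determines its scale more precisely.
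\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain, and let $\mu>0$ and $q>1$. We study the Neumann problem
\begin{equation}\label{eq:P}
\begin{cases}
\Delta u-\mu u+u^q=0,\quad u>0&\text{in }\Omega,\\
\pt_\nu u=0&\text{on }\pt\Omega,
\end{cases}
\end{equation}
which describes steady states in models of chemotaxis and pattern formation. For $q<\frac{n+2}{n-2}$ and small $\mu$, Lin-Ni-Takagi \cite{lnt} showed that the constant $\mu^{1/(q-1)}$ is its only solution. The same was expected at the critical exponent.

\medskip
\noindent{\bf Lin-Ni's Conjecture \cite{ln}.} {\em If $q=\frac{n+2}{n-2}$ and $\mu$ is small, then every solution of \eqref{eq:P} is constant.}
\medskip

The work of Adimurthi-Yadava and Budd-Knaap-Peletier on radial solutions showed that the answer depends on the dimension.

\begin{Theorem}[\cite{ay1,ay2,bkp}]
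Let $\Omega$ be a ball, $q=\frac{n+2}{n-2}$ and $\mu$ small. Then \eqref{eq:P} has a nonconstant radial solution exactly when $n\in\{4,5,6\}$.
\end{Theorem}

In the other dimensions there are positive results without symmetry, due to Zhu, Wei-Xu and Druet-Robert-Wei.

\begin{Theorem}[\cite{z,wx,drw}]
The conjecture holds in convex domains of $\R^3$. If $n=3$ or $n\ge7$ and $\pt\Omega$ has positive mean curvature, it holds among solutions obeying a fixed energy bound.
\end{Theorem}

Wang-Wei-Yan \cite{wwy,wwy2} found counterexamples of large energy in domains with symmetries. For arbitrary domains, the conjecture was disproved by Rey-Wei \cite{rw} when $n=5$ and by Wei-Xu-Yang \cite{wxy} when $n=4,6$. Our aim is a simpler proof of the latter result.

\begin{main}[\cite{wxy}]
Let $n\in\{4,6\}$, $q=\frac{n+2}{n-2}$, and let $\Omega\subset\R^n$ be any smooth bounded domain. There is $\mu_0>0$ such that \eqref{eq:P} has a nonconstant solution for every $\mu\in(0,\mu_0)$, and these solutions blow up at an interior point of $\Omega$ as $\mu\to0$.
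\end{main}

Together with \cite{rw}, this gives the following.

\begin{corollary}
Lin-Ni's conjecture fails in every smooth bounded domain of dimension $4$, $5$ or $6$.
\end{corollary}

The precise statement requires some notation. Let $K(x)=c_n^{-1}|x|^{2-n}$, where $c_n=(n-2)|S^{n-1}|$. Let $G(x,y)=K(x-y)-H(x,y)$ be the Green function given by
\[
-\Delta_xG=\delta_y-\frac1{|\Omega|}\ \text{ in }\Omega,\qquad \pt_\nu G=0\ \text{ on }\pt\Omega,\qquad\int_\Omega G(x,y)\,dx=0 .
\]
The function $H$ is smooth on $\overline\Omega\times\Omega$. By Lemma \ref{le:robin} below, the maximum
\[
H_*=\max_{Q\in\Omega}H(Q,Q)
\]
is attained. After multiplying $u$ by a constant, the critical problem reads
\begin{equation}\label{eq:N}
-\Delta u+\mu u=n(n-2)u^{\frac{n+2}{n-2}},\quad u>0\ \text{ in }\Omega,\qquad\pt_\nu u=0\ \text{ on }\pt\Omega .
\end{equation}
For $\mu=0$, the equation in \eqref{eq:N} is solved on $\R^n$ by the bubbles
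\[
U_{\la,Q}(x)=\Big(\frac{\la}{\la^2+|x-Q|^2}\Big)^{\frac{n-2}2},\qquad\la>0,\ Q\in\R^n .
\]

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^n$, $n\in\{4,6\}$, be a smooth bounded domain. For every small $\mu>0$, problem \eqref{eq:N} has a nonconstant solution $u_\mu\in C^2(\overline\Omega)$ of the following form, with remainders that are uniform in $\Omega$.

{\rm(1)} If $n=4$, then
\[
u_\mu=U_{\la_\mu,Q_\mu}+O(\mu^{-1}\la_\mu),\qquad \ln\la_\mu=-\frac{2c_4}{|\Omega|\mu^2}+\frac{2c_4H_*}{\mu}+O(1).
\]

{\rm(2)} If $n=6$, then
\[
u_\mu=U_{\la_\mu,Q_\mu}+\frac{\mu}{48}+O(\mu^2),\qquad\la_\mu=\Big(\frac{|\Omega|}{96c_6}\Big)^{\frac12}\mu+O(\mu^2).
\]
In both cases $Q_\mu$ stays in a compact subset of $\Omega$, and $H(Q_\mu,Q_\mu)=H_*+O(\mu)$.
\end{theorem}

Thus $u_\mu(Q_\mu)\to\infty$, while $u_\mu\to0$ uniformly outside any ball of fixed radius centered at $Q_\mu$. This is the blow-up asserted in the Main Theorem.

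In \cite{wxy} the scale for $n=4$ is written as $\Lambda e^{-c_1/\mu^2}$, with $c_1=2c_4/|\Omega|$. The factor $\Lambda$ is called a generic constant there, but in the proof it ranges over $|\ln\Lambda+\frac12|\le\beta c_1\mu^{-2}$ for a fixed $\beta>0$, and it also multiplies the remainder; see \cite[(2.11), (2.12)]{wxy}. Part (1) contains that statement and determines $\Lambda$ up to a bounded factor. In general $\Lambda$ cannot stay between two positive constants (Remark \ref{re:scale}).

\medskip

The only earlier proof known to us is that of \cite{wxy}. It adds several correction terms to the bubble, develops a linear theory in weighted spaces on expanding domains for each dimension, and for $n=6$ ends with a min-max argument in eight variables. We keep the Lyapunov-Schmidt scheme (see \cite{fw,r}), but three observations remove these steps.

First, for $n=6$ we complete the square: $w=u-\mu/48$ solves $-\Delta w=24w^2-\mu^2/96$. Hence $\mu$ only prescribes the mass $\int_\Omega w^2$.

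Second, we write the problem as an integral equation in $L^\infty(\R^n)$. The linearized operator is then close in operator norm to one fixed operator, and the bubble needs no correction.

Third, we solve the equation modulo the translation modes and the \emph{constant function}, which takes the place of the dilation mode. For the dual energy, this constant is the Lagrange multiplier of the mass. It remains to maximize the reduced energy, freely if $n=4$ and at fixed mass if $n=6$.

Several ingredients are borrowed. The leading scales and the constant $\mu/48$ were found in \cite{wxy}. The special role of half the constant solution in dimension six also appears in \cite{bcp}. The dual energy goes back to Clarke-Ekeland \cite{ce}. It was used for a critical problem by Ambrosetti-Struwe \cite{as}, and with a mass constraint and a constant multiplier by Berestycki-Brezis \cite{bb}. For $n=4$ we use the Green function of $-\Delta+\mu$, as del Pino-Musso-Rom\'an-Wei \cite{dmrw} do for $n=3$. A related construction on closed manifolds of dimension four and five, in the energy space, is due to Thizy-V\'etois \cite{tv}. Beyond standard elliptic theory, the only result we use without proof is the nondegeneracy of the bubble, stated in Section 3.

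\medskip

Section 2 sets up the integral equation and states the error estimates. Sections 3 and 4 treat the linear and the nonlinear problem. The reduced energy is computed in Section 5 and maximized in Section 6. The Appendix proves the two lemmas of Section 2, which concern only the Green functions.

\section{Approximate bubble solutions}

From now on $n\in\{4,6\}$ and $\mu$ is small. The constants $C$, and those in $O(\cdot)$, depend only on $\Omega$. We write $\|\cdot\|$ for the norm of $L^\infty(\R^n)$ and $\overline g$ for the mean of $g$ over $\Omega$. Put
\[
m=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad f(t)=n(n-2)|t|^p,\qquad
A=\begin{cases}\mu^{-1},&n=4,\\1,&n=6.\end{cases}
\]
Then $f\in C^2(\R)$, and $f''(t)=48|t|^{p-2}$ in both dimensions.

For $g\in L^\infty(\R^n)$, let $v=\G g$ vanish outside $\Omega$ and solve, in $\Omega$ with $\pt_\nu v=0$,
\[
-\Delta v+\mu v=g\quad(n=4),\qquad\qquad-\Delta v=g-\overline g,\ \ \overline v=0\quad(n=6).
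\]
The operator $\G$ is symmetric, and $\|\G g\|\le CA\|g\|$. This bound follows from the maximum principle if $n=4$ and from elliptic estimates if $n=6$. Set
\[
S[w]=w-\G f(w).
\]
We look for $w\in L^\infty(\R^n)$ such that
\begin{equation}\label{eq:goal}
\begin{cases}
S[w]=0,&n=4,\\
S[w]\text{ is constant and }\int_\Omega f(w)=\frac{1}{96}\mu^2|\Omega|,\quad&n=6.
\end{cases}
\end{equation}
Given such a $w$, let $u=w$ if $n=4$ and $u=w+\mu/48$ if $n=6$. In the second case
\[
-\Delta u=24w^2-\frac{\mu^2}{96}=24u^2-\mu u\quad\text{in }\Omega .
\]
So in both cases $-\Delta u+\mu u=f(u)\ge0$ in $\Omega$ and $\pt_\nu u=0$. By elliptic regularity $u\in C^2(\overline\Omega)$. By the strong maximum principle and Hopf's lemma, $u$ solves \eqref{eq:N} unless it vanishes identically.

Our approximate solution is $U=U_{\la,Q}$ itself. To choose the range of the parameters we need the following known fact (see \cite{rw}), of which the Appendix gives a short proof.

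\begin{lemma}\label{le:robin}
$H(Q,Q)\to-\infty$ as $d(Q,\pt\Omega)\to0$.
\end{lemma}

Hence $\mathcal M=\{Q\in\Omega: H(Q,Q)\ge H_*-1\}$ is compact. We take $(\la,Q)$ in the compact set $\mathcal P$ defined by
\begin{equation}\label{eq:par}
\begin{aligned}
\mathcal P&=[\mu\e,\e/\mu]\times\mathcal M,&\quad\e&=\exp\Big(-\frac{2c_4}{|\Omega|\mu^2}+\frac{2c_4H_*}\mu\Big),&\quad&n=4,\\
\mathcal P&=[\e/2,2\e]\times\mathcal M,&\e&=\Big(\frac{|\Omega|}{96c_6}\Big)^{\frac12}\mu,&&n=6.
\end{aligned}
\end{equation}
In both cases
\begin{equation}\label{eq:size}
\la\le A\la\le A^2\la\le C\mu,\qquad\mu|\ln\la|\le CA .
\end{equation}
We write $z=(x-Q)/\la$ and $V=f'(U)$. Since $-\Delta U=f(U)$, and $U\sim c_n\la^mK$ at infinity,
\begin{equation}\label{eq:U}
U=K*f(U),\qquad\int_{\R^n}f(U)=c_n\la^m .
\end{equation}
The explicit formula for $U$ also gives
\begin{equation}\label{eq:V}
f(U)\le\frac{C\la^{m+2}}{|x-Q|^{n+2}},\qquad V=\frac{n(n+2)\la^2}{(\la^2+|x-Q|^2)^2}\le\frac{C\la}{|x-Q|^3}.
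\end{equation}
The size of the error $S[U]$ and its main term near $Q$ are described by
\[
\sigma=A\la^m,\qquad
\Theta=\begin{cases}H(Q,Q)-\dfrac1{\mu|\Omega|}-\dfrac\mu{2c_4}\ln\la,&n=4,\\[2mm] H(Q,Q),&n=6.\end{cases}
\]
The next lemma is also proved in the Appendix.

\begin{lemma}\label{le:green}
Let $(\la,Q)\in\mathcal P$.
\begin{itemize}
\item[(i)] If $|g|\le V$, then $\|K*g-\G g\|\le CA\la$ and $\|\G g\|\le C$.
\item[(ii)] If $|g|\le f(U)$, then $\|K*g-\G g\|\le C\sigma$. In particular $\|S[U]\|\le C\sigma$.
\item[(iii)] $\big|S[U](x)-c_n\la^m\Theta\big|\le C\mu\la^m(1+|z|)$ for $x\in\R^n$.
\end{itemize}
\end{lemma}

\section{Finite-dimensional reduction: the linear problem}

Let $D_0=\la\pt_\la$ and $D_i=\la\pt_{Q_i}$ for $1\le i\le n$. Then $|D_jU|\le CU$, and the functions $Z_j=\la^mD_jU$ are
\[
Z_0=\frac{m(|z|^2-1)}{(1+|z|^2)^{n/2}},\qquad Z_i=\frac{2mz_i}{(1+|z|^2)^{n/2}}.
\]
We use the nondegeneracy of the bubble \cite{r,be}: \emph{every solution $\psi\in D^{1,2}(\R^n)$ of $-\Delta\psi=V\psi$ is a linear combination of $Z_0,\dots,Z_n$.}

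For $\psi\in L^\infty(\R^n)$ define
\[
T\psi=K*(V\psi),\qquad\ell_j(\psi)=\la^{2-n}\int_{\R^n}VZ_j\psi=\la^{-m}\int_{\R^n}\psi\,VD_jU\quad(0\le j\le n).
\]
Differentiating \eqref{eq:U} gives $TZ_j=Z_j$. Hence, by Fubini's theorem,
\begin{equation}\label{eq:orth}
\ell_j(\psi-T\psi)=0 .
\end{equation}
We shall solve the equation modulo the functions
\[
e_0=1,\qquad e_i=Z_i\quad(1\le i\le n).
\]
By oddness $\ell_j(e_k)=0$ for $j\ne k$. Clearly $\ell_i(e_i)>0$ for $i\ge1$, and \eqref{eq:U} gives $\ell_0(e_0)=\la^{-m}D_0\int_{\R^n} f(U)=mc_n$. Thus
\begin{equation}\label{eq:diag}
\big(\ell_j(e_k)\big)_{0\le j,k\le n}\ \text{ is a fixed diagonal matrix with positive diagonal.}
\end{equation}

\begin{proposition}\label{pr:lin}
On $X=L^\infty(\R^n)\times\R^{n+1}$, the operator
\[
L(\psi,b)=\Big(\psi-T\psi-\sum_{k=0}^nb_ke_k,\ \ell_0(\psi),\dots,\ell_n(\psi)\Big)
\]
is invertible. The norms of $T$ and $L^{-1}$ do not depend on $(\la,Q)$.
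\end{proposition}

\begin{proof}
The change of variables $x\mapsto z$ is an isometry of $L^\infty(\R^n)$ and reduces everything to $\la=1$, $Q=0$. Since $V\le C(1+|z|)^{-3}$, we have
\[
|T\psi(z)|\le C\|\psi\|(1+|z|)^{-1},\qquad|\nabla T\psi|\le C\|\psi\| .
\]
So $T$ is compact by the Arzel\`a-Ascoli theorem, and $L$ is a compact perturbation of the identity. It suffices to prove that $L$ is injective.

Let $L(\psi,b)=0$. By \eqref{eq:orth} and \eqref{eq:diag}, $b=0$. Then $\psi=T\psi$, so $|V\psi|\le C\|\psi\|(1+|z|)^{-5}$. Hence $V\psi\in L^{2n/(n+2)}(\R^n)$, and $\psi=K*(V\psi)$ lies in $D^{1,2}(\R^n)$. By nondegeneracy $\psi$ is a combination of the $Z_j$. As all $\ell_j(\psi)$ vanish, $\int V\psi^2=0$.
\end{proof}

We next compare $T$ with the linearization of our equation. The formula for $f''$ gives
\begin{equation}\label{eq:f}
|f'(U+\phi)-V|\le48|\phi|\,(U+|\phi|)^{p-2}.
\end{equation}
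For $\|\phi\|\le1$ this is at most $C\|\phi\|(V+1)$. Lemma \ref{le:green}(i) and the bound $\|\G g\|\le CA\|g\|$ then yield
\begin{equation}\label{eq:close}
\big\|T\psi-\G\big(f'(U+\phi)\psi\big)\big\|\le CA\big(\la+\|\phi\|\big)\|\psi\| .
\end{equation}

\section{Finite-dimensional reduction: the nonlinear problem}

\begin{proposition}\label{pr:non}
For small $\mu$ there is a $C^1$ map $\mathcal P\ni(\la,Q)\mapsto(\phi,b)\in X$ such that $w=U+\phi$ satisfies
\begin{equation}\label{eq:proj}
S[w]=\sum_{k=0}^nb_ke_k,\qquad\|\phi\|+\sum_{j=0}^n\|D_j\phi\|\le C\sigma .
\end{equation}
Moreover, for $0\le s\le1$ and $0\le j\le n$,
\begin{equation}\label{eq:pt}
|f'(U+s\phi)|\le C(V+\la),\qquad|(f'(w)-V)D_jU|\le C\sigma(V+\la).
\end{equation}
\end{proposition}

\begin{proof}
Consider the $X$-valued map
\[
F(\phi,b)=\Big(S[U+\phi]-\sum_kb_ke_k,\ \ell_0(\phi),\dots,\ell_n(\phi)\Big),
\]
which is $C^1$ jointly in $(\la,Q,\phi,b)$. On the closed ball of radius $\mu/A$ in $X$, \eqref{eq:close} and \eqref{eq:size} show that $F'-L$ has norm at most $C\mu$. By Lemma \ref{le:green}(ii) we have $\|F(0)\|_X\le C\sigma$, and $\sigma=o(\mu/A)$ by \eqref{eq:par}. Hence $\mathrm{id}-L^{-1}F$ maps this ball into itself with Lipschitz constant at most $\frac12$. So $F$ has a unique zero $(\phi,b)$ in the ball, and $\|\phi\|+|b|\le C\sigma$. At this zero $F'$ has a uniformly bounded inverse. By the implicit function theorem, $(\phi,b)$ is $C^1$ in $(\la,Q)$.

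Since $\sigma^{p-1}\le A^2\la^2\le\la$, we have $(U+|\phi|)^{p-1}\le C(V+\la)$. Together with \eqref{eq:f} and $|D_jU|\le CU$, this gives \eqref{eq:pt}.

To bound $D_j\phi$, it suffices to show that $D_jF$, taken at fixed $(\phi,b)$, is $O(\sigma)$. As $D_jU=K*(VD_jU)$, its first component is
\[
\big[K*(VD_jU)-\G(VD_jU)\big]-\G\big((f'(w)-V)D_jU\big)-\sum_kb_kD_je_k .
\]
The bracket is $O(\sigma)$ by Lemma \ref{le:green}(ii), because $|VD_jU|\le Cf(U)$. The second term is $O(\sigma(1+A\la))=O(\sigma)$ by \eqref{eq:pt} and Lemma \ref{le:green}(i). The third is $O(\sigma)$ because $\|D_je_k\|\le C$. The other components are $\int\phi\,D_j(\la^{2-n}VZ_k)$. They are $O(\sigma)$ since $|D_j(\la^{2-n}VZ_k)|\le C\la^{-n}(1+|z|)^{-n-2}$.
\end{proof}

\section{Finite-dimensional reduction: the reduced energy}

We use the dual energy
\[
J[w]=\frac p{p+1}\int_\Omega wf(w)-\frac12\int_\Omega f(w)\,\G f(w),
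\]
which is $C^1$ on $L^\infty(\R^n)$. Since $tf'(t)=pf(t)$ and $\G$ is symmetric,
\begin{equation}\label{eq:dJ}
J'[w]\psi=\int_\Omega S[w]\,f'(w)\psi .
\end{equation}
With $w$ from Proposition \ref{pr:non}, define the reduced energy and the mass by
\[
I(\la,Q)=J[w],\qquad M(\la,Q)=\int_\Omega f(w).
\]
The errors below are controlled by two consequences of \eqref{eq:V}:
\begin{equation}\label{eq:int}
\int_\Omega(V+\la)\le C\la,\qquad\int_{\R^n\setminus\Omega}f(U)\le C\la^{m+2}.
\end{equation}
Note also that $\sigma\la\le C\mu\la^m$ and $\sigma^2\la\le C\mu\la^{2m}$, by \eqref{eq:size}.

\begin{proposition}\label{pr:crit}
For small $\mu$ we have $\pt_\la M>0$ on $\mathcal P$. If $\nabla I=\tau\nabla M$ at a point of $\mathcal P$ for some $\tau\in\R$, then the corresponding $w$ satisfies $S[w]\equiv\tau$.
\end{proposition}

\begin{proof}
By \eqref{eq:proj} and \eqref{eq:pt},
\[
\big|D_j[f(w)]-VD_jU\big|=\big|(f'(w)-V)D_jU+f'(w)D_j\phi\big|\le C\sigma(V+\la).
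\]
Hence \eqref{eq:int} gives
\[
a_{jk}:=\la^{-m}\int_\Omega e_k\,D_j[f(w)]=\ell_j(e_k)+O(\mu).
\]
By \eqref{eq:diag}, the matrix $(a_{jk})$ is invertible and $a_{00}>0$. From $e_0=1$, \eqref{eq:dJ} and \eqref{eq:proj} we get
\[
D_jM=\la^ma_{j0},\qquad D_jI=\la^m\sum_ka_{jk}b_k .
\]
So $D_0M>0$, and $\nabla I=\tau\nabla M$ forces $b=(\tau,0,\dots,0)$.
\end{proof}

\begin{proposition}\label{pr:exp}
Let $I_0=\frac1n\int_{\R^n}U_{1,0}f(U_{1,0})$. Uniformly on $\mathcal P$,
\[
M=c_n\la^m\big(1+O(\mu)\big),\qquad I=I_0+\tfrac12c_n^2\la^{2m}\big(\Theta+O(\mu)\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:pt}, $|f(w)-f(U)|\le C\sigma(V+\la)$. The expansion of $M$ follows from \eqref{eq:U} and \eqref{eq:int}.

By \eqref{eq:close}, $S'$ is uniformly bounded on the segment from $U$ to $w$. So $\|S[U+s\phi]\|\le C\sigma$ for $0\le s\le1$. Now \eqref{eq:dJ}, \eqref{eq:pt} and \eqref{eq:int} give
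\[
|J[w]-J[U]|\le C\sigma^2\la\le C\mu\la^{2m}.
\]
Finally, since $\G f(U)=U-S[U]$ and $\frac p{p+1}-\frac12=\frac1n$,
\[
J[U]=\frac1n\int_\Omega Uf(U)+\frac12\int_\Omega f(U)S[U].
\]
The first term is $I_0+O(\la^{2m+2})$. The second is $\frac12c_n^2\la^{2m}(\Theta+O(\mu))$, by Lemma \ref{le:green}(iii), \eqref{eq:U}, \eqref{eq:int} and the bounds $|\Theta|\le CA$ and $\int_{\R^n}f(U)|z|\,dx\le C\la^m$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Fix $Q_*\in\Omega$ with $H(Q_*,Q_*)=H_*$.

\medskip
\noindent{\bf The case $n=4$.} Put $t=\ln(\la/\e)$ and $h=2c_4\mu^{-1}(H_*-H(Q,Q))\ge0$. Then $\mathcal P$ is described by $|t|\le|\ln\mu|$ and $h\le2c_4/\mu$. By the choice of $\e$, we have $\Theta=-\frac\mu{2c_4}(t+h)$. So Proposition \ref{pr:exp} reads
\[
\frac{4(I-I_0)}{c_4\mu\e^2}=e^{2t}\big(\theta-t-h\big),\qquad|\theta(\la,Q)|\le C_0,
\]
with $C_0$ independent of $\mu$. At $t=-C_0-1$, $Q=Q_*$, the right side is at least $e^{-2C_0-2}$. Hence a maximum point $(\la_\mu,Q_\mu)$ of $I$ on $\mathcal P$ satisfies
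\[
e^{2t}(C_0-t-h)\ge e^{-2C_0-2}.
\]
This gives $t+h<C_0$. It also bounds $t$ from below, because $e^{2t}(C_0-t)\to0$ as $t\to-\infty$. Therefore $|t|+h\le C$, that is,
\[
\ln\la_\mu=\ln\e+O(1),\qquad H(Q_\mu,Q_\mu)=H_*+O(\mu).
\]
For small $\mu$ the maximum point is thus interior to $\mathcal P$, and $\nabla I=0$ there. Proposition \ref{pr:crit} with $\tau=0$ gives \eqref{eq:goal}. We set $u_\mu=w=U_{\la_\mu,Q_\mu}+O(\mu^{-1}\la_\mu)$.

\medskip
\noindent{\bf The case $n=6$.} Since $c_6\e^2=\mu^2|\Omega|/96$, the mass condition in \eqref{eq:goal} defines the compact set
\[
\Sigma=\{(\la,Q)\in\mathcal P:\ M(\la,Q)=c_6\e^2\}.
\]
By Proposition \ref{pr:exp}, $M(\e/2,Q_*)<c_6\e^2<M(2\e,Q_*)$. So $\Sigma$ contains a point with $Q=Q_*$. The same proposition shows that on $\Sigma$
\[
\la=\e\big(1+O(\mu)\big),\qquad I=I_0+\tfrac12c_6^2\e^4\big(H(Q,Q)+O(\mu)\big).
\]
Hence a maximum point $(\la_\mu,Q_\mu)$ of $I$ on $\Sigma$ satisfies $H(Q_\mu,Q_\mu)=H_*+O(\mu)$, and it is interior to $\mathcal P$. As $\pt_\la M>0$, Lagrange's rule gives $\nabla I=\tau\nabla M$ there for some $\tau$. By Proposition \ref{pr:crit}, $S[w]$ is constant, so \eqref{eq:goal} holds. We set $u_\mu=w+\mu/48=U_{\la_\mu,Q_\mu}+\mu/48+O(\mu^2)$.

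\medskip
In both cases $u_\mu(Q_\mu)\to\infty$, while $u_\mu\to0$ away from $Q_\mu$. So $u_\mu$ is nonconstant, and it solves \eqref{eq:N} by the discussion after \eqref{eq:goal}. This proves Theorem \ref{th:main} and the Main Theorem.\hfill$\Box$

\medskip
The next two remarks compare the result with \cite{wxy}. They are not part of the proof.

\begin{remark}\label{re:scale}
For $n=4$ the term of order $\mu^{-1}$ in $\ln\la_\mu$ cannot be dropped in general. Suppose that, as $\mu\to0$, problem \eqref{eq:N} has solutions $u=U_{\la,Q}+O(\mu^{-1}\la)$, uniformly in $\Omega$. Suppose also that $Q$ stays in a compact subset of $\Omega$ and that $\ln\la=-\kappa\mu^{-2}+O(1)$ for some $\kappa>0$. Then \eqref{eq:size} holds, and the proofs of Lemma \ref{le:green} and \eqref{eq:close} apply unchanged. Extend $u$ by zero and put $\phi=u-U$. Then
\[
0=S[u]=S[U]+\phi-T\phi+O(\mu^{-3}\la^2).
\]
Applying $\ell_0$ and using \eqref{eq:orth} and Lemma \ref{le:green}(iii), we get $\Theta=O(\mu)$. This forces $\kappa=2c_4/|\Omega|$ and $H(Q,Q)\to0$. But $H_*<0$ if $\Omega\subset\{|x_1|<1\}$ has large volume. Indeed, in \eqref{eq:robin} below the first term is at most an absolute constant times $|\Omega|^{-1/2}$, while the last integral is at least an absolute positive constant.
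\end{remark}

\begin{remark}
For $n=6$, the expansion \cite[(2.28)]{wxy} contains a multiple of $\int_\Omega|x-Q|^{-4}dx$ besides $H(Q,Q)$. That term comes from the integral of the bubble in \cite[(7.13)]{wxy}. It is cancelled by the integral of the correction involving $H$, because $\int_\Omega G(x,Q)\,dx=0$. This is why only $H(Q,Q)$ appears here.
\end{remark}

\section{Appendix A: Proofs of Lemmas \ref{le:robin} and \ref{le:green}}

\begin{proof}[Proof of Lemma \ref{le:robin}]
Let $k=K(\cdot-Q)$ and $v=H(\cdot,Q)$. Then $-\Delta v=1/|\Omega|$ in $\Omega$, $\pt_\nu v=\pt_\nu k$ on $\pt\Omega$, and $\overline v=\overline k$. Green's representation formula gives
\[
v(Q)-\overline v=\int_{\pt\Omega}(k-v)\pt_\nu v=\int_{\pt\Omega}k\,\pt_\nu k-\int_{\pt\Omega}v\,\pt_\nu v .
\]
Integrating by parts, outside $\Omega$ in the first integral and inside $\Omega$ in the second, we obtain
\begin{equation}\label{eq:robin}
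H(Q,Q)=2\overline k-\int_\Omega|\nabla v|^2-\int_{\R^n\setminus\Omega}|\nabla k|^2 .
\end{equation}
The mean $\overline k$ is bounded uniformly in $Q$. If $d=d(Q,\pt\Omega)$ is small, then $B_{3d}(Q)\setminus\Omega$ contains a ball of radius $d$. So the last integral is at least $d^{2-n}/C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:green}]
Let $2r=d(\mathcal M,\pt\Omega)$ and $B=B_r(Q)$. For $x\in\R^n$ and $y\in B$, write the kernel of $\G$ as $K(x-y)-\mathcal H(x,y)$. If $x\notin\Omega$, then $\mathcal H=K(x-y)=O(1)$. If $x\in\Omega$ and $n=6$, then $\mathcal H=H$. If $x\in\Omega$ and $n=4$, we claim that
\begin{equation}\label{eq:ker}
\mathcal H(x,y)=H(x,y)-\frac1{\mu|\Omega|}-\frac\mu{2c_4}\ln|x-y|+O(\mu).
\end{equation}
To see this, let $G_\mu$ be the Neumann Green function of $-\Delta+\mu$, whose mean is $1/(\mu|\Omega|)$. Set
\[
\rho(x)=G_\mu(x,y)-G(x,y)-\frac1{\mu|\Omega|}-\frac\mu{2c_4}\ln|x-y| .
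\]
Since $\Delta\ln|x|=2c_4K(x)$ in $\R^4$, we have
\[
-\Delta\rho+\mu\rho=\mu H(x,y)-\frac{\mu^2}{2c_4}\ln|x-y| .
\]
The right side is $O(\mu)$ in $L^3(\Omega)$. Also $\pt_\nu\rho=O(\mu)$ in $C^1(\pt\Omega)$, and $\overline\rho=O(\mu)$. The $W^{2,3}$ estimate for the Neumann Laplacian and the embedding $W^{2,3}(\Omega)\subset L^\infty(\Omega)$ give $\sup|\rho|\le C\mu+C\mu\sup|\rho|$. This proves \eqref{eq:ker}.

Now let $g$ be bounded, with $|g(y)|\le a|y-Q|^{-4}$ outside $B$. The part of $g$ outside $B$ contributes $O(a)$ to $K*g$ and $O(Aa)$ to $\G g$. Therefore
\begin{equation}\label{eq:split}
(K*g-\G g)(x)=\int_B\mathcal H(x,y)g(y)\,dy+O(Aa),\qquad x\in\R^n .
\end{equation}

If $|g|\le V$, we may take $a=C\la^2$. In all cases $|\mathcal H(x,y)|\le C(A+|x-y|^{-1/2})$. By \eqref{eq:V}, the integral in \eqref{eq:split} is then bounded by
\[
C\la\int_B\big(A+|x-y|^{-1/2}\big)|y-Q|^{-3}\,dy\le CA\la .
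\]
By scaling, $\|K*V\|$ is a finite constant. This proves (i).

If $|g|\le f(U)$, we may take $a=C\la^{m+2}$, so that $Aa\le C\mu\la^m$. Let $x\in\Omega$ and $y=Q+\la\zeta\in B$. By the smoothness of $H$, and by \eqref{eq:ker} if $n=4$,
\[
|\mathcal H(x,y)-\Theta|\le C\la(|z|+|\zeta|)+C\mu\big(1+\big|\ln|z-\zeta|\big|\big).
\]
We integrate against $f(U(y))\,dy\le C\la^m(1+|\zeta|)^{-n-2}d\zeta$ and use $\la\le C\mu$. This gives
\[
\int_B|\mathcal H(x,y)-\Theta|\,f(U(y))\,dy\le C\la^m\big(\la|z|+\mu\ln(2+|z|)\big).
\]
By \eqref{eq:size} and $\la|z|\le C$, the right side is at most $C\sigma$. As $|\Theta|\le CA$, formula \eqref{eq:split} gives (ii) in $\Omega$. The right side is also at most $C\mu\la^m(1+|z|)$. Taking $g=f(U)$ in \eqref{eq:split} and using $\int_Bf(U)=c_n\la^m+O(\la^{m+2})$, we get (iii) in $\Omega$.

For $x\notin\Omega$, (ii) follows from \eqref{eq:split} and $\mathcal H=O(1)$. Then (iii) follows from (ii) and $|\Theta|\le CA$, because there $\mu|z|\ge\mu r/\la\ge A/C$.
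\end{proof}

\end{document}
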